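\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eh}{\widehat{\mathcal{E}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\e}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{The four-dimensional Mart\'{\i}nez Alonso -- Shabat equation: classification of coverings and Lax distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
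We classify, up to gauge equivalence, all coverings of the four-dimensional Mart\'{\i}nez Alonso -- Shabat equation that are defined by two first-order equations for one pseudopotential. These equations may be nonlinear, and their coefficients may have any jet order. The nontrivial coverings fall into seven types with a finite nonzero spectral function and two abelian families. One of the seven types contains two non-removable arbitrary functions. The list follows from a classification of Lax distributions with fibres of any finite dimension: each of them is trivial or comes from an action of an explicit Lie algebra of formal vector fields, and this action is unique up to conjugacy.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}
u_{ty}=u_z\,u_{xy}-u_y\,u_{xz},
\label{MAS}
\end{equation}
which goes back to L.~Mart\'{\i}nez Alonso and A.B.~Shabat \cite{MAS}. O.I.~Morozov \cite{M14} found two differential coverings, \cite{KV89}, for it by studying contact integrable extensions of a prescribed form. He showed that one of them contains two non-removable parameters. Further coverings were derived from this Lax pair and used to construct nonlocal symmetries and recursion operators in \cite{MS14,KV21,V23}, and another derivation of the Lax pair was given in \cite{M19}. These works leave open which other coverings exist.

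For a large class of equations that includes (\ref{MAS}), Calderbank and Kruglikov \cite{CK} proved that a dispersionless Lax pair with one-dimensional fibre is characteristic, and that it is essentially unique if its planes depend nondegenerately on the fibre coordinate. They also point out that the number of inequivalent coverings of a given equation is an open question. Their uniqueness theorem accounts for only one of the coverings listed below.

We answer this question for equation (\ref{MAS}) and first-order systems with one pseudopotential. Theorem~\ref{T1} gives the complete list, with no bound on the order of the derivatives of $u$, and decides which members of the list are equivalent. In particular, the two non-removable constants of \cite{M14} are replaced by two non-removable functions. Theorem~\ref{T2} treats Lax distributions with any finite number of fibre variables. The Lie algebra that appears there plays the role of the Wahlquist--Estabrook and fundamental algebras of equations in two independent variables, \cite{WE,Igonin}.

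The proofs use three ideas from other contexts: the leading-term arguments of Vinogradov's $\C$-spectral sequence \cite{Vin}, the description of flat partial connections by bundles over twistor space \cite{Ward}, and, in the Appendix, a genericity argument of the kind used for Killing tensors in \cite{KM}.

\section{Coverings of the 4D Mart\'{\i}nez Alonso -- Shabat equation}

All functions are real-analytic and depend on finitely many variables. All statements are local, and classifications hold near every point of an open dense set. Let $\E$ be the infinite prolongation of (\ref{MAS}) in the domain $u_y\ne0$. Its coordinates are $t,x,y,z$ and the derivatives $u_I$ that do not involve both $t$ and $y$. We write $\uu$ for a point of $\E$, $D_i$ for the total derivatives, and $\theta_I$ for the Cartan forms. By the Cauchy--Kovalevskaya theorem, any finite set of these coordinates can be prescribed for an analytic solution at a point.

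A {\it scalar covering} is a system
\begin{equation}
q_i=f(\uu,q,q_k,q_l),\qquad q_j=g(\uu,q,q_k,q_l),\qquad \{i,j,k,l\}=\{t,x,y,z\},
\label{scalar}
\end{equation}
which is compatible by virtue of (\ref{MAS}). Two coverings are {\it equivalent} if there is an invertible map between their infinite prolongations that is the identity on $\E$ and preserves the total derivatives. Thus the new pseudopotential may depend on any derivatives of $u$ and $q$.

Let $W$ be an $m$-dimensional manifold. A {\it Lax distribution} with fibre $W$ is an involutive distribution $\Delta$ on $\E\times W$ spanned by two fields
\[
X=\sum a^iD_i+A,\qquad Y=\sum b^iD_i+B,\qquad a\wedge b\neq0 .
\]
Here $A$ and $B$ are tangent to $W$, and all coefficients are functions on $\E\times W$. We normalize the generators so that $a,b$ have a unit $2\times2$ block; then $[X,Y]=0$. Gauge transformations are the invertible changes $w\mapsto\Phi(\uu,w)$ of the fibre coordinates.

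We call $\Delta$ {\it trivial} if it has $m+2$ first integrals whose differentials are independent modulo the forms $\theta_I$. The leaves of $\Delta$ over any solution of (\ref{MAS}) are then found by differentiation and elimination, so nothing nonlocal is involved.

By the classical theory of involutive first-order systems, the Cauchy characteristics of (\ref{scalar}) form a Lax distribution with fibre coordinates $q,q_k,q_l$. The horizontal parts of its generators are $D_i-f_{q_k}D_k-f_{q_l}D_l$ and $D_j-g_{q_k}D_k-g_{q_l}D_l$. A scalar covering is {\it trivial} if this distribution is trivial. An example is $q_y=q_z=0$.

\begin{theorem}\label{T1}
A scalar covering of equation (\ref{MAS}) is nontrivial if and only if it is equivalent to one of the following systems.

{\rm(A)} \quad $q_y=q\,u_y\,q_x,\qquad q_z=q\,(u_z\,q_x-q_t)$.

{\rm(B)} \quad $q_y=H\,u_y\,q_x+\Psi^y,\qquad q_z=H\,(u_z\,q_x-q_t)+\Psi^z$,

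\noindent
where for $i\in\{y,z\}$ the term $\Psi^i$ is given by one of the formulas
\[
\begin{array}{llll}
{\rm(B0)}&\Psi^i=0,&
{\rm(B3)}&\Psi^i=H\,(2\,u_{xi}\,q+u_{xxxi}),\\[2pt]
{\rm(B1)}&\Psi^i=H\,u_{xi},&
{\rm(B4)}&\Psi^i=H\,(u_{ti}-u_{xi}\,q),\\[2pt]
{\rm(B2)}&\Psi^i=H\,(u_{xi}\,q+u_{xxi}),\quad&
{\rm(B5)}&\Psi^i=u_i+H\,((z+K)\,u_{ti}-u_{xi}\,q),
\end{array}
\]
and the functions $H(t,z)\neq0$ and $K(t,z)$ satisfy
\begin{equation}
H_z+H\,H_t=0,\qquad K_z+H\,K_t=0.
\label{Hopf}
\end{equation}

{\rm(C)} \quad $q_y=\mathcal P(u_x\,u_y),\qquad q_z=\mathcal P(u_x\,u_z-u_t),\qquad \mathcal P=P_1+P_2\circ(z\,D_t-u\,D_x)$,

\noindent
where $P_1,P_2$ are linear differential operators in $D_t,D_x$ with coefficients depending on $t,x$, not both zero.

{\rm(D)} \quad $q_x=P(1/u_y),\qquad q_t=P(u_z/u_y)$,

\noindent
where $P\ne0$ is a linear differential operator in $D_y,D_z$ with coefficients depending on $y,z$.

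Systems of different types are inequivalent. Two systems of the same type {\rm(B0)--(B5)} are equivalent only if they have the same $H$ and, for {\rm(B5)}, the same $K$. Two systems of type {\rm(C)}, respectively {\rm(D)}, are equivalent if and only if their pairs $(P_1,P_2)$, respectively operators $P$, differ by a left factor that is a nonvanishing function of $t,x$, respectively $y,z$.
\end{theorem}

Systems (A) and (B0) are the coverings of \cite{M14}. For constant $H$, system (B1) is the linear covering of \cite{MS14} written for $e^{-q}$. Systems (C) with $\mathcal P=1$ and (D) with $P=1$ are the first levels of the towers $\tau^\pm$ of \cite{KV21}. If $\psi$ solves (B0) with $H=\lambda$, then (B1)--(B5) with $H=\lambda$ are solved by
\[
\ln\psi_x,\qquad \frac{\psi_{xx}}{\psi_x},\qquad \frac{\psi_{xxx}}{\psi_x}-\frac32\,\frac{\psi_{xx}^2}{\psi_x^2},\qquad \frac{\psi_t}{\psi_x},\qquad \frac{\psi_\lambda+(z+K)\,\psi_t}{\psi_x}.
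\]
The main content of the theorem is that there are no other possibilities.

The restrictions of $H$ and $K$ to a line $z=\mathrm{const}$ are free Cauchy data for (\ref{Hopf}). Systems (C) and (D) cannot be solved for $q_t,q_y$. Hence Theorem~\ref{T1} has the following consequence.

\begin{corollary}
The nontrivial scalar coverings solved for $q_t,q_y$, as in {\rm\cite{M14}}, are exhausted by {\rm(A)} and {\rm(B0)--(B5)}. The equivalence classes of type {\rm(B5)} are parametrized by two arbitrary functions of one variable, and those of each of the types {\rm(B0)--(B4)} by one such function.
\end{corollary}

For instance, take $H=\lambda\neq0$ and $K=\sum_{j=0}^N\mu_j\,(t-\lambda z)^j$. We get the polynomial covering
\[
\left\{
\begin{array}{lcl}
q_y&=&\lambda\,(u_y\,q_x-u_{xy}\,q)+u_y+\lambda\,(z+K)\,u_{ty},\\
q_z&=&\lambda\,(u_z\,q_x-q_t-u_{xz}\,q)+u_z+\lambda\,(z+K)\,u_{tz}.
\end{array}
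\right.
\]
Different values of its $N+2$ parameters $\lambda,\mu_0,\dots,\mu_N$ give inequivalent coverings.

\section{Lax distributions of the 4D Mart\'{\i}nez Alonso -- Shabat equation}

The symbol of (\ref{MAS}) is the nondegenerate quadratic form
\[
Q=\xi_y\,(\xi_t-u_z\,\xi_x)+u_y\,\xi_x\,\xi_z .
\]
At each point, the horizontal parts of the generators of a Lax distribution span a plane. The plane is {\it null} if $Q$ vanishes on its annihilator. Null planes form two families. The {\it $\alpha$-planes} are spanned by
\[
X_\lambda=D_y-\lambda\,u_y\,D_x,\qquad Y_\lambda=D_z+\lambda\,(D_t-u_z\,D_x),
\]
or by $D_x,D_t$ for $\lambda=\infty$. The {\it $\beta$-planes} are spanned by $D_z-\nu D_y$ and $D_t-(u_z-\nu u_y)D_x$, or by $D_x,D_y$ for $\nu=\infty$.

For constant $\lambda$ we have $[X_\lambda,Y_\lambda]=0$ on $\E$. We expand the solution of the system $X_\lambda\psi=Y_\lambda\psi=0$ in a formal parameter $\e$ at three kinds of points. Each case involves a pair of constants $c$ and two solutions $\hat\sigma,\hat\eta$ of the expanded system.

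\medskip\noindent
{\bf I.} Here $\lambda\ne0,\infty$, $c=(\lambda,s)$, and $(X,Y)=(X_\lambda,Y_\lambda)$. The series $\psi=\sum_{k\ge0}\e^k\psi_k$ with $\psi_{0,x}>0$ solves $X_{\lambda+\e}\psi=Y_{\lambda+\e}\psi=0$. We put $\hat\sigma=t-(\lambda+\e)z-s$ and $\hat\eta=\psi$.

\medskip\noindent
{\bf II.} Here $\lambda=0$, $c=(t_0,x_0)$, and $(X,Y)=(D_y,D_z)$. The series $\psi=x+\e u+\sum_{k\ge2}\e^k\psi_k$ solves $X_\e\psi=Y_\e\psi=0$. We put $\hat\sigma=t-\e z-t_0$ and $\hat\eta=\psi-x_0$.

\medskip\noindent
{\bf III.} Here $\lambda=\infty$, $c=(y_0,z_0)$, and $(X,Y)=(D_x,D_t)$. The series $\psi=y+\sum_{k\ge1}\e^k\psi_k$ solves $\psi_x=\e\psi_y/u_y$, $\psi_t=u_z\psi_x-\e\psi_z$. We put $\hat\sigma=z-\e t-z_0$ and $\hat\eta=\psi-y_0$.

\medskip
In each case we obtain a covering $\Eh\to\E$. Its fibre coordinates are $\partial_x^a\partial_t^b\psi_k$ in cases I and II, and $\partial_y^a\partial_z^b\psi_k$ in case III. The last two coverings are the towers of \cite{KV21}. Let $\Eh_c\subset\Eh$ be given by $\hat\sigma|_{\e=0}=\hat\eta|_{\e=0}=0$. It fibres over the submanifold $\E_c\subset\E$ given, respectively, by $t-\lambda z=s$, by $(t,x)=c$, and by $(y,z)=c$. The fields $X,Y$ are tangent to $\E_c$ and lift to fields $\widehat X,\widehat Y$ on $\Eh_c$.

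Let $\g$ be the Lie algebra of formal vector fields $h(\e,\sigma,\eta)\,\partial_\eta$ such that
\[
\text{I: } h(0,0,0)=0;\qquad \text{II: } \e^2 \text{ divides } h;\qquad \text{III: } \e \text{ divides } h .
\]
Any function of $\e,\hat\sigma,\hat\eta$ solves the expanded system. Therefore the formulas
\[
V_h(u)=0,\qquad V_h(\psi)=h(\e,\hat\sigma,\hat\eta)
\]
define vertical fields $V_h$ on $\Eh_c$ that commute with $\widehat X,\widehat Y$. The map $h\mapsto V_h$ is a homomorphism. The Taylor series of $\e,\hat\sigma,\hat\eta$ can serve as formal coordinates in place of $\e,t,x$ (of $\e,z,y$ in case III). Hence this map identifies $\g$ with the tangent space to the fibre of $\Eh_c\to\E_c$ at every point.

Let $\iota:\E_c\to\Eh_c$ be the section on which all fibre coordinates vanish, except that $\psi_{0,x}=1$ in case I. Define $\g$-valued functions $\ba,\bb$ on $\E_c$ by
\begin{equation}
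\widehat X=\iota_*X+V_{\ba},\qquad \widehat Y=\iota_*Y+V_{\bb}\qquad\text{along }\iota .
\label{ab}
\end{equation}

We need these functions explicitly in case I. For a function $f$ on $\E$ put
\[
f^\sharp=\sum_{a,b\ge0}D_x^aD_t^b(f)\,\frac{\eta^a\,\tau^b}{a!\,b!},\qquad \tau=\sigma+\e z,
\]
and let $\Gamma(\e,\tau,\eta)$ be the same series formed from $\psi$. The equations for $\psi$ give
\[
\widehat X\Gamma=((\lambda+\e)u_y^\sharp-\lambda u_y)\,\Gamma_\eta,\qquad
\widehat Y\Gamma=((\lambda+\e)u_z^\sharp-\lambda u_z)\,\Gamma_\eta-\e\,\Gamma_\tau .
\]
Also $V_h\Gamma=h(\e,\tau-\e z,\Gamma)$, and $\Gamma=\eta$ along $\iota$. Thus
\begin{equation}
\ba=((\lambda+\e)\,u_y^\sharp-\lambda\,u_y)\,\partial_\eta,\qquad
\bb=((\lambda+\e)\,u_z^\sharp-\lambda\,u_z)\,\partial_\eta .
\label{abI}
\end{equation}

By an {\it action} of $\g$ on a manifold $W'$ we mean a homomorphism from $\g$ to the vector fields on $W'$ that kills all series vanishing to some fixed order. In a family of actions this order is the same for all members.

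\begin{theorem}\label{T2}
{\rm(a)} A Lax distribution whose planes are not $\alpha$-planes is trivial.

{\rm(b)} A Lax distribution with $\alpha$-planes is gauge equivalent to
\begin{equation}
\bigl\langle\, X-\rho_c(\ba),\ \ Y-\rho_c(\bb)\,\bigr\rangle ,
\label{normal}
\end{equation}
where $\rho_c$ is an analytic family of actions of $\g$ on $W'$, and one of the following holds.

{\rm(Ia)} $W=\R\times W'$, $\lambda\neq0$ is the coordinate on $\R$, and $c=(\lambda,t-\lambda z)$.

{\rm(Ib)} $W=W'$, $\lambda=H(t,z)\ne0$ with $H_z+HH_t=0$, and $c=(H,t-Hz)$ runs over a curve.

{\rm(II)} $W=W'$, $\lambda=0$, and $c=(t,x)$.

{\rm(III)} $W=W'$, $\lambda=\infty$, and $c=(y,z)$.

\noindent
Conversely, (\ref{normal}) is a Lax distribution for every such family.

{\rm(c)} Two distributions (\ref{normal}) are gauge equivalent if and only if they belong to the same case, have the same $H$ in case {\rm(Ib)}, and their actions are conjugate by an analytic family $\varphi_c$ of local diffeomorphisms of $W'$.

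{\rm(d)} Distribution (\ref{normal}) is trivial exactly in cases {\rm(II)} and {\rm(III)} with $\rho_c\equiv0$.
\end{theorem}

The proof rests on two lemmas. We apply them either to a Lax distribution on $\E\times W$, or to commuting fields $\widehat X+A,\widehat Y+B$ on $\Eh_c\times W'$ with $A,B$ tangent to $W'$. In the second situation $c$ is a parameter, and all constructions are analytic in it. In the lemmas the two fields are denoted by $X,Y$ in both situations.

Let $\OO$ be the ring of germs of functions, $\Omega$ the module of 1-forms annihilating $X,Y$, and $\C\subset\Omega$ the module generated by the Cartan forms of $\E$ or of $\Eh$. The two functions defining $\Eh_c$ have differentials independent modulo Cartan forms. So the Cartan forms of $\Eh$ remain independent on $\Eh_c$ and span the annihilator of $\widehat X,\widehat Y$ there. Consequently $\C$ is free, and $\Omega/\C$ is free of rank $n=m+2$ in the first situation and $n=\dim W'$ in the second.

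Let $\chi_k$ be the Cartan form of $\psi_k$. Filter $\C$ by assigning order $|I|$ to $\theta_I$ and to $D^I\chi_k$. Then $\gr\C$ is a module over $\OO[\xi]$. The Lie derivatives $\LL_X,\LL_Y$ preserve $\C$ and act on $\gr\C$ as multiplication by the symbols $\bar X,\bar Y$, which are linear forms in $\xi$. In the first situation $\gr\C=M:=\OO[\xi]/(Q)$. This is an integral domain, because $Q$ has rank 4 and has a coefficient equal to 1.

\begin{lemma}\label{L1}
Suppose that:

{\rm(i)} $\bar X$ acts injectively on $\gr\C$;

{\rm(ii)} whenever $\nabla_X=\LL_X-M_1$ and $\nabla_Y=\LL_Y-M_2$ commute, where $M_1,M_2$ are $n\times n$ matrices over $\OO$, every solution $\alpha,\beta\in\C^n$ of $\nabla_Y\alpha=\nabla_X\beta$ has the form $\alpha=\nabla_X\gamma$, $\beta=\nabla_Y\gamma$ with $\gamma\in\C^n$.

\noindent
Then $X,Y$ have first integrals $F^1,\dots,F^n$ whose differentials form a basis of $\Omega/\C$, and every first integral is a function of them. Conditions {\rm(i)} and {\rm(ii)} hold if $\gr\C$ is a free graded $\OO[\bar X,\bar Y]$-module.
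\end{lemma}

\begin{proof}
Let $\omega$ be a column of $n$ forms giving a basis of $\Omega/\C$. Write
\[
\LL_X\omega=M_1\omega+\alpha,\qquad \LL_Y\omega=M_2\omega+\beta,\qquad \alpha,\beta\in\C^n .
\]
The identity $[\LL_X,\LL_Y]\,\omega=0$ says that $[\nabla_X,\nabla_Y]=0$ and $\nabla_Y\alpha=\nabla_X\beta$. Using (ii) and replacing $\omega$ by $\omega-\gamma$, we achieve $\alpha=\beta=0$.

The ideal $\mathcal I$ generated by the components of $\omega$ is now invariant under $\LL_X$. It contains the components of $i_Xd\omega=M_1\omega$ and $i_Yd\omega=M_2\omega$. Hence $d\omega\equiv\Theta \pmod{\mathcal I}$ for a unique $\Theta\in(\Lambda^2\C)^n$. Applying $\LL_X$ gives $\LL_X\Theta=M_1\Theta$.

Regard $\Lambda^2\C$ as a submodule of $\C\otimes\C$, filtered by the order of the first factor. By (i), $\LL_X$ raises the order of every nonzero element by exactly one, while $M_1$ does not raise it. So $\Theta=0$. The forms $\omega$ involve finitely many coordinates, and the Frobenius theorem provides $F^1,\dots,F^n$.

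If $f$ is a first integral, write $df=\sum f_j\,dF^j+\gamma$ with $\gamma\in\C$. Then $\LL_Xdf=0$ gives $\LL_X\gamma=0$, and $\gamma=0$ by (i).

Finally, let $\gr\C$ be free over $\OO[\bar X,\bar Y]$. Then (i) is clear. In (ii), the parts of $\alpha,\beta$ of the highest order satisfy $\bar Y\bar\alpha=\bar X\bar\beta$. Hence $\bar\alpha=\bar X\bar\gamma$ and $\bar\beta=\bar Y\bar\gamma$ for some $\bar\gamma$. Subtracting $\nabla_X\gamma$ and $\nabla_Y\gamma$ lowers the order, and induction finishes the proof.
\end{proof}

\begin{lemma}\label{L2}
The module $\gr\C$ is free over $\OO[\bar X,\bar Y]$ for a Lax distribution on $\E\times W$ with non-null planes, and on $\Eh_c\times W'$ in each of the cases {\rm I--III}.
\end{lemma}

\begin{proof}
For a non-null plane, choose linear coordinates $\bar X,\bar Y,\xi_3,\xi_4$ in which the coefficient of $\xi_3^2$ in $Q$ is invertible. Then $M$ is free over $\OO[\bar X,\bar Y,\xi_4]$ with basis $1,\xi_3$.

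For $\Eh_c$ we show that $\gr\C\cong\OO[\bar X,\bar Y,R]$, where $R$ is a new variable of degree zero. Put $\chi=\sum\e^k\chi_k$ and $\lambda'=\lambda+\e$. In cases I and II the module $\gr\C$ is generated by $\theta$ and the $\chi_k$, subject to $Q\theta=0$ and
\[
(\xi_y-\lambda'u_y\xi_x)\,\chi=\lambda'\psi_x\,\xi_y\,\theta,\qquad
(\xi_z+\lambda'(\xi_t-u_z\xi_x))\,\chi=\lambda'\psi_x\,\xi_z\,\theta .
\]
These relations are satisfied by
\begin{gather*}
\xi_x=\frac{R\bar X}{u_y},\qquad \xi_t=R\Bigl(\frac{u_z}{u_y}\bar X-\bar Y\Bigr),\qquad \xi_y=(1+\lambda R)\bar X,\qquad \xi_z=(1+\lambda R)\bar Y,\\
\theta=1,\qquad \chi=\lambda'\psi_x\,\frac{1+\lambda R}{1-\e R}.
\end{gather*}
In case III the relations are $Q\theta=0$ and
\[
(u_y\xi_x-\e\xi_y)\,\chi=-\psi_x\,\xi_y\,\theta,\qquad (\xi_t-u_z\xi_x+\e\xi_z)\,\chi=\psi_x\,\xi_z\,\theta,
\]
where $\psi_x=\e\psi_y/u_y$. They are satisfied by
\[
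\xi_x=\bar X,\quad \xi_t=\bar Y,\quad \xi_y=u_yR\bar X,\quad \xi_z=R\,(u_z\bar X-\bar Y),\quad \theta=1,\quad \chi=-\frac{\psi_x\,R}{1-\e R}.
\]

In each case we have defined a graded $\OO[\bar X,\bar Y]$-linear map $\gr\C\to\OO[\bar X,\bar Y,R]$. Consider its part of degree $p$.

The component $M_1$ maps onto the span of $\bar X,\bar Y,R\bar X,R\bar Y$. Hence $M_p$ maps onto the module of polynomials that are homogeneous of degree $p$ in $\bar X,\bar Y$ and have degree at most $p$ in $R$. Both modules are free of rank $(p+1)^2$, so this map is bijective.

The remaining basis elements of degree $p$ are $\xi_x^a\xi_t^b\chi_k$ (in case III, $\xi_y^a\xi_z^b\chi_k$) with $a+b=p$. The forms $\chi_k$ of the nonlocal variables map to polynomials in $R$ of degrees $1,2,3,\dots$. Their leading coefficients are $\lambda^2\psi_{0,x}$, $1$, and $-1/u_y$ in the three cases, and these are invertible. The two variables $\xi$ in these basis elements equal $R$ times two independent linear forms in $\bar X,\bar Y$. So if $\chi_k$ has degree $d$ in $R$, the corresponding elements have degree $p+d$ in $R$, and their leading coefficients are a basis of the forms of degree $p$ in $\bar X,\bar Y$. The map is therefore triangular with invertible diagonal blocks.
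\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
(a) For non-null planes this follows from Lemmas~\ref{L1} and~\ref{L2}. The Appendix treats $\beta$-planes.

(b) By analyticity, either $\lambda\equiv0$, or $\lambda\equiv\infty$, or $\lambda$ is finite and nonzero at a generic point. Consider the last case. The horizontal part of the bracket of $X_\lambda+A$ and $Y_\lambda+B$ is
\[
(X_\lambda+A)(\lambda)\,(D_t-u_zD_x)+(Y_\lambda+B)(\lambda)\,u_yD_x .
\]
So $\lambda$ is a first integral, and hence so is $t-\lambda z$. If $\lambda$ depends on the fibre variables, we take it as one of them and are in case (Ia).

Otherwise $\lambda$ is a function on $\E$ with $D_y\lambda=\lambda u_yD_x\lambda$. Its Cartan differential $\gamma$ satisfies
\[
\LL_{X_\lambda}\gamma=D_x(\lambda)\,(u_y\,\gamma+\lambda\,\theta_y).
\]
If $\gamma$ had order $k\geq1$, the left side would have order $k+1$ and the right side at most $k$. Thus $\lambda=\lambda(t,x,y,z,u)$. Splitting the equation for $\lambda$ with respect to $u_x,u_y$ gives $\lambda_u=\lambda_x=\lambda_y=0$. So $\lambda=H(t,z)$, and $Y_\lambda\lambda=0$ is the equation $H_z+HH_t=0$. The map $(t,z)\mapsto(H,t-Hz)$ has rank one, and its level sets are the lines $t-\lambda z=s$. This is case (Ib).

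In all four cases $c$ is a first integral, and its level sets are the manifolds $\E_c\times W'$. On them the distribution is spanned by commuting fields $X+A$, $Y+B$ with $A,B$ tangent to $W'$. Lift these fields to $\Eh_c\times W'$. By Lemmas~\ref{L1} and~\ref{L2} they have a column $F$ of first integrals with $\partial F/\partial w$ invertible.

The fields $V_h$ commute with the lifted fields, so $V_hF$ consists of first integrals. By Lemma~\ref{L1},
\begin{equation}
V_hF=\rho_c(h)(F)
\label{equiv}
\end{equation}
for a unique vector field $\rho_c(h)$ on the space of values of $F$. Since $h\mapsto V_h$ is a homomorphism, so is $\rho_c$. Since $F$ involves finitely many coordinates, $\rho_c$ kills the series of high order. Take $\tilde w=F\circ\iota$ as new fibre coordinates. By (\ref{ab}), the equation $(\widehat X+A)F=0$ along $\iota$ reads $(X+A)\,\tilde w=-\rho_c(\ba)(\tilde w)$. The same holds for $Y$, which gives (\ref{normal}).

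Conversely, let $\rho_c$ be given. The Frobenius theorem, applied to a finite-dimensional quotient of the fibre of $\Eh_c\to\E_c$, gives a unique solution $F$ of (\ref{equiv}) with $F\circ\iota=w$. The field $\widehat X-\rho_c(\ba)$ commutes with all $V_h$. Hence $(\widehat X-\rho_c(\ba))F$ satisfies the linearization of (\ref{equiv}), which is a homogeneous linear system along the fibres. It vanishes along $\iota$ by (\ref{ab}), so it vanishes identically. The same holds for $\widehat Y-\rho_c(\bb)$. The bracket of these two fields is tangent to $W'$ and annihilates $F$, so it is zero.

(c) A gauge transformation preserves the planes. Hence it preserves $\lambda$, $c$, and the case. Let $w\mapsto\Phi(\uu,c,w)$ map the first distribution to the second, and let $F_1,F_2$ be the first integrals just constructed for them. Then $F_2\circ\Phi$ consists of first integrals of the first distribution, so $F_2\circ\Phi=\varphi_c(F_1)$. Restriction to $\iota$ gives $\Phi=\varphi_c(w)$. Applying $V_h$ shows that $\varphi_c$ intertwines the actions. The converse is clear, since $c$ is a first integral.

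(d) Suppose that (\ref{normal}) is trivial. Then the differentials of its first integrals on $\E_c\times W'$ span the annihilator of the distribution modulo the forms $\theta_I$. This quotient has rank $\dim W'+1$ in case I and $\dim W'$ in cases II and III. But all these first integrals are functions of the $\dim W'$ components of $F$. This excludes case I. In cases II and III it shows that $F$ can be expressed through functions on $\E_c\times W'$, so $V_hF=0$ and $\rho_c=0$. Conversely, if $\rho_c\equiv0$ in these cases, then $c$ and $w$ are the required $m+2$ first integrals.
\end{proof}

Theorem~\ref{T2} covers, in particular, all compatible systems $X_Hw=f(\uu,w)$, $Y_Hw=g(\uu,w)$ with any number of pseudopotentials, including matrix Lax pairs with this principal part.

\section{Proof of Theorem~\ref{T1}}

{\it Step 1: every equivalence has the form $q'=\Phi(\uu,q)$.}
After a constant linear change of the independent variables, both systems are solved for the same two derivatives. Let $D_3,D_4$ be the total derivatives in the other two directions, and let $\delta$ be the differential at fixed $\uu$. An equivalence and its inverse give $\delta q'=L\,\delta q$ and $\delta q=L'\,\delta q'$, where $L,L'$ are scalar differential operators in $D_3,D_4$. The forms $D_3^aD_4^b\,\delta q$ are independent, so $L'L=1$. The orders of scalar operators with analytic coefficients add under composition. Hence $L$ has order zero, as claimed. In particular, an equivalence maps characteristics to characteristics and preserves triviality.

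\medskip\noindent
{\it Step 2: a nontrivial covering is quasilinear.}
By Theorem~\ref{T2}(a), its characteristic planes are $\alpha$-planes. If $\lambda\equiv\infty$, the system has the form $q_x=\Psi^x(\uu,q)$, $q_t=\Psi^t(\uu,q)$. Otherwise it can be written as $q_y=f$, $q_z=g$, where
\[
f_{q_x}=\lambda u_y,\qquad f_{q_t}=0,\qquad g_{q_x}=\lambda u_z,\qquad g_{q_t}=-\lambda .
\]
Cross-differentiation gives first $\lambda_{q_t}=0$ and then $\lambda_{q_x}=0$. So the system is
\[
X_\lambda q=\Psi^y(\uu,q),\qquad Y_\lambda q=\Psi^z(\uu,q),\qquad \lambda=\lambda(\uu,q).
\]
In both cases the characteristic distribution projects onto a Lax distribution $\Delta$ with the single fibre coordinate $q$. By Step 1, two such coverings are equivalent if and only if their distributions $\Delta$ are gauge equivalent.

By Theorem~\ref{T2}(d), the covering is nontrivial if $\lambda\ne0,\infty$. Let $\lambda=0$ or $\lambda=\infty$, and let $\rho_c$ be the action associated with $\Delta$. If $\rho_c\equiv0$, the covering is equivalent to $q_y=q_z=0$ or to $q_x=q_t=0$, and is trivial. If $\rho_c\neq0$, the function $F$ of $\Delta$ is a first integral of the lifted characteristic distribution that is not annihilated by all $V_h$. Then the action associated with the characteristic distribution is nonzero, and the covering is nontrivial.

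In case (Ia) the manifold $W'$ is a point and we get system (A). In the other cases it remains to classify the actions of $\g$ on a line. We use one elementary fact. A nonzero nilpotent Lie algebra of analytic vector fields on a line equals $\R\,\partial_q$ in a suitable coordinate near a generic point. Indeed, one straightens a nonzero central element. This and the normalizations below can be made analytically in $c$ near a generic value of $c$.

\medskip\noindent
{\it Step 3: case} (Ib).
Write $\g=\R\,e\oplus\n$, where $e=\eta\,\partial_\eta$ and $\n$ consists of the series without the monomial $\eta\,\partial_\eta$. Give $\e^i\sigma^j\eta^k\partial_\eta$ the weight $2i+2j+k-1$. This is a grading, and all weights in $\n$ are positive. So $\rho_c(\n)$ is nilpotent.

If $\rho_c(\n)=0$, then either $\rho_c=0$, or $\rho_c(e)=-\partial_q$ in a suitable coordinate. Otherwise $\rho_c(h)=\kappa(h)\,\partial_q$ for $h\in\n$, where the functional $\kappa\ne0$ vanishes on $[\n,\n]$. We have
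\[
[\e\,\partial_\eta,h\,\partial_\eta]=\e\,h_\eta\,\partial_\eta,\qquad
[\sigma\,\partial_\eta,h\,\partial_\eta]=\sigma\,h_\eta\,\partial_\eta,\qquad
[\eta^2\partial_\eta,\eta^k\partial_\eta]=(k-2)\,\eta^{k+1}\partial_\eta .
\]
Thus $[\n,\n]$ contains all monomials of $\n$ except possibly
\[
\e\,\partial_\eta,\qquad \sigma\,\partial_\eta,\qquad \eta^2\partial_\eta,\qquad \eta^3\partial_\eta .
\]
These four do not occur in any bracket of elements of $\n$. The first three have weight 1, and the brackets of weight 2 are multiples of $\e\eta\,\partial_\eta$ and $\sigma\eta\,\partial_\eta$. The eigenvalues of $\operatorname{ad}e$ on the four monomials are $-1,-1,1,2$.

The relation $[\rho_c(e),\kappa(h)\,\partial_q]=\kappa([e,h])\,\partial_q$ shows that $\kappa\circ\operatorname{ad}e=k\,\kappa$ and $\rho_c(e)=(d-kq)\,\partial_q$ with constants $k,d$. Here $k\in\{-1,1,2\}$. A shift of $q$ removes $d$, and a scaling of $q$ normalizes $\kappa$. So, up to conjugacy, $-\rho_c(h\,\partial_\eta)$ is $\partial_q$ multiplied by one of
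\[
0,\qquad h_\eta,\qquad h_\eta\,q+h_{\eta\eta},\qquad 2h_\eta\,q+h_{\eta\eta\eta},\qquad h_\sigma-h_\eta\,q,\qquad h_\e+K(c)\,h_\sigma-h_\eta\,q ,
\]
where all derivatives are taken at the origin. Each of these formulas defines an action. Their kernels are pairwise different, also for different values of $K(c)$, so no two of them are conjugate.

By (\ref{abI}), the coefficients of $\ba$ (for $i=y$) and $\bb$ (for $i=z$) have the following derivatives at the origin:
\[
h_\eta=Hu_{xi},\quad h_{\eta\eta}=Hu_{xxi},\quad h_{\eta\eta\eta}=Hu_{xxxi},\quad h_\sigma=Hu_{ti},\quad h_\e=u_i+Hz\,u_{ti}.
\]
Substitution into (\ref{normal}) gives (B0)--(B5). The functions of $c$ are exactly the solutions of $K_z+HK_t=0$.

\medskip\noindent
{\it Step 4: cases} (II) {\it and} (III).
Here $\rho_c(\g)$ is nilpotent, so $\rho_c(h)=-\kappa_c(h)\,\partial_q$ for a character $\kappa_c$ of $\g$. Two nonzero actions of this form are conjugate if and only if their characters are proportional. Suppose that a function $f$ on $\Eh_c$ satisfies $V_hf=\kappa_c(h)$ and $f\circ\iota=0$. Then $F=q-f$ solves (\ref{equiv}), so it is a first integral. The covering is therefore $Xq=\widehat Xf$, $Yq=\widehat Yf$.

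In case (II) write $h=\e^2h_2+\e^3h_3+\dots$. Bracketing with $\e^2\partial_\eta$ shows that $[\g,\g]$ consists of the series divisible by $\e^4$. So a character is a finite linear combination of the derivatives of $h_2$ and $h_3$ at the origin. Put
\[
\tilde\psi_3=\psi_3+(zD_t-uD_x)\,\psi_2 .
\]
Expanding $V_h\psi=h(\e,\hat\sigma,\hat\eta)$ in $\e$ gives
\[
V_h\psi_2=h_2(t-t_0,x-x_0),\qquad V_h\tilde\psi_3=h_3(t-t_0,x-x_0).
\]
Hence the families of characters correspond bijectively to the functions $f=P_1\psi_2+P_2\tilde\psi_3$. The equations for $\psi$ are
\[
\psi_{2,y}=u_xu_y,\quad \psi_{2,z}=u_xu_z-u_t,\quad \psi_{3,y}=u_y\psi_{2,x},\quad \psi_{3,z}=u_z\psi_{2,x}-\psi_{2,t}.
\]
They imply $\tilde\psi_{3,i}=(zD_t-uD_x)\,\psi_{2,i}$ for $i\in\{y,z\}$. This gives (C).

In case (III) write $h=\e h_1+\dots$. Now $[\g,\g]$ consists of the series divisible by $\e^2$, and $V_h\psi_1=h_1(z-z_0,y-y_0)$. So $f=P\psi_1$. Since $\psi_{1,x}=1/u_y$ and $\psi_{1,t}=u_z/u_y$, we get (D).

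The compatibility of all listed systems follows from Theorem~\ref{T2}(b). The statements on equivalence follow from Step 1 and Theorem~\ref{T2}(c). \hfill$\square$

\section*{Appendix}

We prove Theorem~\ref{T2}(a) for $\beta$-planes.

\medskip\noindent
{\it Finite $\nu$ is impossible.}
Let
\[
X=D_z-\nu D_y+A,\qquad Y=D_t-(u_z-\nu u_y)D_x+B,
\]
where $\nu$ is a function on $\E\times W$. The horizontal part of $[X,Y]=0$ gives
\[
Y(\nu)=0,\qquad X(\nu)=p_0(\nu),\qquad p_0(\nu)=\frac{u_{zz}-2\nu u_{yz}+\nu^2u_{yy}}{u_y}.
\]
Regard $p_0$ as a polynomial in an indeterminate $\nu$ with coefficients in the functions on $\E$. Define the polynomials $p_{j+1}=(D_t-(u_z-\nu u_y)D_x)\,p_j$. From $YX\nu=XY\nu=0$ we get $p_1(\nu)=0$. Applying $Y$ once more gives $p_2(\nu)=0$.

In the coordinates of $\E$, the difference $p_1-u_{tzz}/u_y$ contains no derivative of $u$ with respect to $t$. Consequently $p_2-u_{ttzz}/u_y$ does not contain $u_{ttzz}$. Differentiating $p_1(\nu)=0$ with respect to $u_{tzz}$ shows that $p_1'(\nu)\ne0$. Differentiating it with respect to $u_{ttzz}$ then shows that $\nu$ does not depend on $u_{ttzz}$. Now the derivative of $p_2(\nu)=0$ with respect to $u_{ttzz}$ is $1/u_y=0$, a contradiction.

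\medskip\noindent
{\it The plane $\langle D_x,D_y\rangle$ gives only trivial distributions.}
Let $X=D_x+A$ and $Y=D_y+B$. Condition (i) of Lemma~\ref{L1} holds because $M$ is a domain. We verify (ii).

Let $\mathcal D$ be the free $\OO$-module with basis $\{D^I\}$. Then $\C$ is the quotient of $\mathcal D$ by the span of the operators $D^I\circ\ell$, where
\[
\ell=D_tD_y-u_zD_xD_y+u_yD_xD_z-u_{xy}D_z+u_{xz}D_y
\]
is the linearization of (\ref{MAS}). The operator $\nabla_X$ acts on $\mathcal D^n$ by $\nabla_X(fD^I)=(\nabla_Xf)D^I+fD_xD^I$, and similarly for $\nabla_Y$. Call an element {\it reduced} if it contains only $D_t$ and $D_z$. By induction on the order in $D_x,D_y$, every element of $\mathcal D^n$ is uniquely a sum $\sum\nabla_X^i\nabla_Y^jr_{ij}$ with reduced $r_{ij}$. We call $r_{00}$ its reduced part.

Represent $\alpha,\beta$ by $a,b\in\mathcal D^n$. Then $\nabla_Ya-\nabla_Xb=N\circ\ell$ for some $N\in\mathcal D^n$. Changing $a,b$ by multiples of $\ell$, we may assume that $N$ is reduced. If $N=0$, the uniqueness just stated gives $a=\nabla_X\gamma$, $b=\nabla_Y\gamma$, which proves (ii).

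Suppose that $N\ne0$ has order $k$ and symbol $S(\xi_t,\xi_z)$. The reduced part of $N\circ\ell$ is zero. Its terms of order $k+1$ come from the terms $D_tD_y+u_yD_xD_z-u_{xy}D_z$ of $\ell$, and they give
\[
\xi_t\,\nabla_YS+\xi_z\,(u_y\,\nabla_XS+2\,u_{xy}\,S)=0 .
\]
Restrict this identity to a leaf of the distribution over a solution of (\ref{MAS}). The leaf has coordinates $x,y$, and the flat connection $\nabla$ has a parallel frame on it. Put $v=u_y$, $\xi_t=1$, and $\xi_z=r$. In the parallel frame each component of $S$ is a polynomial in $r$ of degree at most $k$ that satisfies
\begin{equation}
S_y+r\,(v\,S_x+2\,v_x\,S)=0 .
\label{Killing}
\end{equation}
We show that for generic $v$ this forces $S=0$.

Fix a point with $v=v_0\neq0$, and take it as the origin for Taylor expansions. Let $E_p(v)$ be the space of Taylor polynomials of degree $p$ in $x,y$, of degree at most $k$ in $r$, that satisfy (\ref{Killing}) modulo terms of degree $p$. The lowest homogeneous part of a nonzero element is annihilated by $\partial_y+rv_0\partial_x$. So it equals $(x-rv_0y)^d$ times a nonzero polynomial in $r$, which forces $d\le k$. Hence $E_p(v)$ embeds in $E_k(v)$ for $p\ge k$. The images decrease and stabilize at the finite-dimensional space of formal solutions.

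Take $v=x+y$ near the point $(1,0)$. The operator $\partial_y-\partial_x$ acts on the complexified space of formal solutions. If this space is nonzero, it contains an eigenvector $S=e^{\mu y}G(\zeta,r)$, where $\zeta=x+y$. Then
\[
(1+r\zeta)\,G_\zeta+(\mu+2r)\,G=0 .
\]
Write $G=(1+r\zeta)^jG_1$, where $j\ge0$ and the polynomial $G_1$ does not vanish at $r=-1/\zeta$. Divide the equation by $(1+r\zeta)^j$ and put $r=-1/\zeta$. We obtain $\mu-(j+2)/\zeta\equiv0$, which is false. Thus $E_p(x+y)=0$ for some $p$.

The condition $E_p(v)=0$ says that a matrix whose entries are polynomials in the $p$-jet of $v$ is injective. Since it holds for one jet, it holds on an open dense set of jets. The derivatives $D_x^aD_y^bu_y$ are independent coordinates on $\E$. Therefore $S$ vanishes on a dense set, and so identically. This contradicts $N\neq0$. Hence (ii) holds, and the distribution is trivial by Lemma~\ref{L1}. \hfill$\square$

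\end{document}
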